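# The value distribution of symmetric power L-functions in the level aspect, by three circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebacque, Matsumoto and Umegaki proved under GRH that, for $r=1,2$ and $\sigma>1/2$, the values $\log L(\mathrm{Sym}^r f,\sigma)$ have a limiting density as $f$ runs over the newforms of large prime power level. We give a short proof. The error term in a complex moment is a holomorphic function of $s$. It is $O(1/N)$ far to the right and $O(N^{\varepsilon})$ locally in $\operatorname{Re}s>1/2$, so by Hadamard's three circles theorem it tends to zero at $\sigma$. The same proof covers all symmetric powers, all even weights, and test functions of exponential growth.

## 1. Introduction

### Notation and inputs

Fix an even weight $k\ge2$ and an integer $r\ge1$. Implied constants may depend on both. Let $N=q^m$ with $q$ prime and $m\ge1$, and let $\mathcal F_N$ be the set of primitive forms of weight $k$ for $\Gamma_0(N)$. As in [LMU], we use the harmonic average
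$$
\mathbb E_N\,g(f)=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(1-C_q(m))}\sum_{f\in\mathcal F_N}\frac{g(f)}{\langle f,f\rangle},
$$
where $C_q(1)=0$, $C_q(2)=q/(q^2-1)$, and $C_q(m)=1/q$ for $m\ge3$.

The functions $U_\ell(\theta)=\sum_{h=0}^{\ell}e^{i(\ell-2h)\theta}$, $\ell\ge0$, are real, even, and orthonormal for the Sato–Tate measure $d\mu=\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. The normalized Hecke eigenvalues $\lambda_f(n)$ are multiplicative. By Deligne's theorem, for $p\ne q$ we have $\lambda_f(p^\ell)=U_\ell(\theta_f(p))$ with $\theta_f(p)\in[0,\pi]$. Put
$$
Y_p(s,\theta)=-\sum_{h=0}^{r}\operatorname{Log}\bigl(1-e^{i(r-2h)\theta}p^{-s}\bigr)=\sum_{j\ge1}\frac{U_r(j\theta)}{j\,p^{js}}. \tag{1}
$$
The partial symmetric power $L$-function $L_f(s)=L_{\mathbb P_q}(\mathrm{Sym}^r_f,s)$ is defined by
$$
\log L_f(s)=\sum_{p\ne q}Y_p(s,\theta_f(p))\qquad(\operatorname{Re}s>1).
$$

We use two facts about the family. The first is a weak form of Petersson's formula:
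$$
\mathbb E_N\,\lambda_f(n)=\delta_{n,1}+O(n^k/N)\qquad(q\nmid n). \tag{P}
$$
For $k\in\{2,4,6,8,10,14\}$ this is contained in [Ic, Lemma 3], which is also the starting point of [LMU]. The appendix proves it for every even $k$.

The second is our hypothesis. Let $D=\{s:\operatorname{Re}s>1/2\}$.

> **(H)** Each $L_f$ is holomorphic and zero-free in $D$. For each compact $K\subset D$ there is a constant $B_K$ such that $|L_f|\le N^{B_K}$ on $K$, for all levels $N$ considered and all $f\in\mathcal F_N$.

The assumptions of [LMU] imply (H). They say that $L_f(s)$ is $1-\lambda q^{-s}$, with $|\lambda|\le1$, times a holomorphic function that has no zeros in $D$ and is $O(N(|\operatorname{Im}s|+2))$ for $1/2<\operatorname{Re}s\le2$. For $r=1,2$, GRH alone implies (H), by the work of Hecke and Gelbart–Jacquet [GJ] and the convexity bound [IK, Chapter 5].

Under (H), $\log L_f$ continues holomorphically to $D$. It is real on $(1,\infty)$, and hence on $(1/2,\infty)$. We write $L_f(s)^z=\exp(z\log L_f(s))$.

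### The theorem

For $q$ a prime or $q=\infty$, put
$$
\phi_p(s,z)=\int_0^\pi e^{zY_p(s,\theta)}\,d\mu(\theta),\qquad \Phi_q(s,z)=\prod_{p\ne q}\phi_p(s,z).
$$

**Theorem.** *Assume (H) and let $\sigma>1/2$. Let $N=q^m\to\infty$ along any sequence in which either $q$ is a fixed prime $q_0$, or $q\to q_0=\infty$. Then*
$$
\mathcal M(u)=\int_{\mathbb R}\Phi_{q_0}(\sigma,ix)\,e^{-ixu}\,\frac{dx}{\sqrt{2\pi}}
$$
*is smooth, non-negative, and tends to $0$ as $|u|\to\infty$. Moreover*
$$
\lim\ \mathbb E_N\,\Psi(\log L_f(\sigma))=\int_{\mathbb R}\mathcal M(u)\Psi(u)\,\frac{du}{\sqrt{2\pi}} \tag{2}
$$
*for every $\Psi:\mathbb R\to\mathbb C$ that is Riemann integrable on bounded intervals and satisfies $\Psi(u)\ll e^{a|u|}$ for some $a\ge0$.*

In particular, (2) holds for bounded continuous $\Psi$ and for compactly supported Riemann integrable $\Psi$. With $r=1,2$ and the six weights above, this is the main theorem of [LMU].

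One correction to the wording of [LMU] is needed. That paper uses the same density for $r=1$ and $r=2$, and does not record its dependence on $q_0$. The density depends on both, as stated in the later paper [LMMU] and checked in Section 3. So if $q$ is bounded but not constant, the limit must be taken for each value of $q$ separately.

### Previous work

The best previous result for this family is that of Lebacque, Matsumoto, Mine and Umegaki [LMMU]. Under GRH, they prove (2) with a continuous density for $r=1,2$, for the six weights and the two classes of test functions just named. For general $r$ they treat only $\Psi(u)=cu$.

The proof in [LMU] and [LMMU] follows Matsumoto–Umegaki [MU]. It constructs and convolves local densities, bounds oscillatory integrals, and proves equidistribution at finitely many primes. It then approximates $\log L_f(\sigma)$ using the Euler product over $p\le\log N$ and a smoothed sum over larger primes. Finally it bounds that sum on average, and averages the growing Euler product by a long expansion.

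More is known for $r=1$ and prime level. Lebacque and Zykin [LZ] computed the complex moments under GRH, following Ihara–Matsumoto [IM]. In weight 2, Kowalski [Ko] and Mine [Mi] proved unconditional limit theorems. Mine also obtained discrepancy bounds and, under GRH, test functions of exponential growth. Cogdell and Michel [CM] treated symmetric powers at $s=1$. These arguments also approximate the individual $L$-functions, or their powers or logarithms, by truncated or smoothed Dirichlet series.

### What is new

Our proof makes no such approximation. We use (P) only in a half-plane where everything converges absolutely, and then apply the three circles theorem to the *averaged error term*. There is no smoothing, contour shift, mean value estimate, or truncation depending on $N$.

The proof also gives more. Formula (2) for all $r$ and for $\Psi$ of exponential growth is what [LMU] and [LMMU] call their "ultimate objective". Section 3 shows that the parity phenomenon conjectured in [LMMU] fails. Like theirs, our result is conditional for $\sigma\le1$.

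The individual tools are classical. Step 2 below is a soft form of Littlewood's bound, whose usual proof applies three circles to a single $L$-function [Ti, §14.2]. Convexity arguments for mean values appear in Heath-Brown [HB]. Expanding complex powers in the $U_\ell$ is as in [CM] and [LZ], and using them to reach exponential growth is as in [IM]. Obtaining Fourier decay from large primes is as in [Mi, §2].

## 2. Proof of the theorem

By (1), uniformly for $s\in D$ and real $\theta$,
$$
Y_p(s,\theta)=U_r(\theta)p^{-s}+O(p^{-2\operatorname{Re}s}). \tag{3}
$$
Since $\int U_r\,d\mu=0$, it follows that $\phi_p(s,z)=1+O(p^{-2\operatorname{Re}s})$ for bounded $z$. Hence $\Phi_q$ is holomorphic on $D\times\mathbb C$ and locally bounded uniformly in $q$, and $\Phi_q\to\Phi_\infty$ as $q\to\infty$.

Fix $z\in\mathbb C$, and allow implied constants to depend on $z$ and $\sigma$. The error term
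$$
R_N(s)=\mathbb E_N\,L_f(s)^z-\Phi_q(s,z)
$$
is holomorphic in $D$. Steps 1–3 show that $R_N(\sigma)\to0$.

### Step 1. $R_N(s)\ll 1/N$ for $\operatorname{Re}s\ge b:=kr+2$.

For a prime $p$ and a Fourier series $F=\sum_{\ell\in\mathbb Z}a_\ell e^{i\ell\theta}$, put $\|F\|_p=\sum_\ell|a_\ell|p^{k|\ell|}$. This norm is submultiplicative, and $\|U_r(j\theta)\|_p\le(r+1)p^{jkr}$. So (1) gives
$$
\|e^{zY_p}\|_p\le e^{|z|\,\|Y_p\|_p}\le(1-p^{-2})^{-(r+1)|z|}.
$$
Let $a_\ell$ be the Fourier coefficients of the even function $e^{zY_p}$. For $\ell\ge1$ we have $2\cos\ell\theta=U_\ell-U_{\ell-2}$, where $U_{-1}=0$. Therefore, with $c_{p,\ell}=a_\ell-a_{\ell+2}$,
$$
e^{zY_p}=\sum_{\ell\ge0}c_{p,\ell}U_\ell,\qquad c_{p,0}=\phi_p(s,z),\qquad \sum_{\ell\ge0}|c_{p,\ell}|\,p^{k\ell}\le\|e^{zY_p}\|_p .
$$
Multiply these expansions over a finite set $S$ of primes other than $q$. Since $\lambda_f$ is multiplicative,
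$$
\prod_{p\in S}e^{zY_p(s,\theta_f(p))}=\sum_{q\nmid n}c(n)\lambda_f(n),
$$
where the $c(n)$ do not depend on $f$ and satisfy
$$
c(1)=\prod_{p\in S}\phi_p(s,z),\qquad \sum_n|c(n)|\,n^k\le\zeta(2)^{(r+1)|z|}.
$$
By (P), the average of this product is $c(1)+O(1/N)$, uniformly in $S$. Now keep $N$ fixed and let $S$ exhaust the primes other than $q$. This proves the claim.

### Step 2. $R_N(s)\ll_{K,\varepsilon}N^\varepsilon$ on each compact $K\subset D$, for every $\varepsilon>0$.

Take any sequence of forms $f$ whose levels $N$ tend to infinity, and put
$$
g_f=\exp\Bigl(\frac{\log L_f}{\log N}\Bigr).
$$
By (H), these functions are locally uniformly bounded in $D$. They tend to $1$ on $\operatorname{Re}s>1$, because there $|\log L_f(s)|\le(r+1)\log\zeta(\operatorname{Re}s)$. By Vitali's theorem, $g_f\to1$ locally uniformly in $D$.

Hence $(\log L_f)'/\log N=g_f'/g_f\to0$ locally uniformly. Integrating from $s=2$ gives $\log L_f=o(\log N)$ on $K$. As the sequence was arbitrary, this holds uniformly in $f\in\mathcal F_N$. Thus $L_f(s)^z\ll N^\varepsilon$ on $K$. The claim follows because the weights are positive, $\mathbb E_N1\ll1$, and $\Phi_q\ll1$ on $K$.

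### Step 3. Three circles.

Put $s_0=\sigma+b+1$. Since $\sigma>1/2$, we can choose $\rho$ with $b+1<\rho<s_0-1/2$. Write $b+1=\rho^t$, so that $0<t<1$.

The circle $|s-s_0|=1$ lies in $\operatorname{Re}s\ge b$. The disc $|s-s_0|\le\rho$ lies in $D$. The point $\sigma$ lies on the intermediate circle $|s-s_0|=\rho^t$. Hadamard's theorem and Steps 1 and 2 give
$$
|R_N(\sigma)|\le\Bigl(\max_{|s-s_0|=1}|R_N|\Bigr)^{1-t}\Bigl(\max_{|s-s_0|=\rho}|R_N|\Bigr)^{t}\ll N^{-(1-t)+\varepsilon}.
$$
Taking $\varepsilon=\eta:=(1-t)/2$, we obtain
$$
\mathbb E_N\,L_f(\sigma)^z=\Phi_q(\sigma,z)+O(N^{-\eta})\qquad\text{for each fixed }z\in\mathbb C. \tag{4}
$$

### Step 4. $\Phi_{q_0}(\sigma,ix)$ decays faster than any power of $|x|$, for real $x$.

Let $\chi(v)=\int e^{ivU_r}\,d\mu$. Since $U_r$ is continuous and non-constant, $|\chi(v)|<1$ for real $v\ne0$. By compactness, we can fix $\kappa$ with
$$
\max_{1/2\le|v|\le1}|\chi(v)|<\kappa<1.
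$$
If $|x|\le p^\sigma\le2|x|$, then (3) gives $\phi_p(\sigma,ix)=\chi(xp^{-\sigma})+O(1/|x|)$. For large $|x|$, these factors therefore have modulus at most $\kappa$. By the prime number theorem there are $\gg|x|^{1/\sigma}/\log|x|$ of them, and at most one is omitted from $\Phi_{q_0}$. All other factors have modulus at most $1$, because $Y_p(\sigma,\theta)$ is real. So for some $c>0$ and all large $|x|$,
$$
|\Phi_{q_0}(\sigma,ix)|\le\exp\bigl(-c|x|^{1/\sigma}/\log|x|\bigr).
$$

### Step 5. Conclusion.

Define a positive measure $\nu_N$ on $\mathbb R$ by $\int\Psi\,d\nu_N=\mathbb E_N\Psi(\log L_f(\sigma))$. By (4), its mass tends to $1$ and its Fourier transform tends pointwise to the continuous function $\Phi_{q_0}(\sigma,ix)$. By Lévy's continuity theorem, $\nu_N$ converges weakly to a probability measure $\nu$ with this Fourier transform.

By Step 4 and Fourier inversion, $d\nu=\mathcal M(u)\,du/\sqrt{2\pi}$, where $\mathcal M$ is smooth and tends to $0$ at infinity. It is non-negative because $\nu$ is a positive measure.

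Now let $\Psi$ be as in the theorem. Since $\nu$ has a bounded density, $\nu_N(I)\to\nu(I)$ for every interval $I$. Squeezing the real and imaginary parts of $\Psi$ between step functions gives, for each $T>0$,
$$
\int_{[-T,T]}\Psi\,d\nu_N\longrightarrow\int_{[-T,T]}\Psi\,d\nu .
$$
By (4) with $z=\pm(a+1)$, the integrals $\int e^{(a+1)|u|}\,d\nu_N$ are bounded. By weak convergence, the same bound holds for $\nu$. Hence the range $|u|>T$ contributes $O(e^{-T})$ to both $\int\Psi\,d\nu_N$ and $\int\Psi\,d\nu$, uniformly in $N$. Letting $T\to\infty$ proves (2). ∎

## 3. Complements

**The case $\sigma>1$.** Here no hypothesis is needed. Replace $D$ by $\operatorname{Re}s>1$, where (H) follows from the Euler product, and take $\rho<s_0-1$ in Step 3. All the $\nu_N$ are supported in $|u|\le(r+1)\log\zeta(\sigma)$. So $\mathcal M$ has compact support and (2) holds for every continuous $\Psi$.

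**Exceptional forms.** Suppose we delete from $\mathcal F_N$ a set of total weight $O(N^{-\delta})$, where $0<\delta\le1$. Since $|\lambda_f(n)|\le n$, (P) still holds with $N^{-\delta}$ in place of $1/N$. The proof goes through with $\eta=\delta(1-t)/2$, and (H) is needed only for the remaining forms. This matters when $4\mid r$, since CM forms then give poles. The same assumption on the weight of those forms is made in [LMMU, Theorem 2].

**The density depends on $r$ and $q_0$.** Differentiating $\Phi_{q_0}(\sigma,z)$ at $z=0$ shows that $\nu$ has mean $\sum_{p\ne q_0}\int Y_p(\sigma,\theta)\,d\mu$. For $\ell\ge1$, the integral $\int2\cos\ell\theta\,d\mu$ is $-1$ if $\ell=2$ and $0$ otherwise. By (1), the mean is
$$
-\frac12\sum_{p\ne q_0}p^{-2\sigma}\quad(r=1),\qquad\qquad \sum_{p\ne q_0}\sum_{j\ge2}\frac{p^{-j\sigma}}{j}\quad(r=2),
$$
in agreement with [LMMU, Theorem 2]. These numbers have opposite signs, and each determines $q_0$. So the correction mentioned after the theorem is necessary.

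**There is no parity phenomenon.** After Theorem 2 of [LMMU] it is conjectured that $\mathcal M$ depends on $r$ only through its parity. This fails for every $\sigma>1$.

Indeed, $\nu$ is then the law of $\sum_{p\ne q_0}Y_p(\sigma,\theta_p)$, where the $\theta_p$ are independent with law $\mu$. The sum converges uniformly, so it is continuous on the product of the intervals $[0,\pi]$, where the product measure has full support. By (1), it is largest when every $\theta_p$ is $0$. Hence
$$
\max\operatorname{supp}\mathcal M=-(r+1)\sum_{p\ne q_0}\log(1-p^{-\sigma}),
$$
and different values of $r$ give different densities.

## Appendix. Proof of (P) for every even weight

For the weights in [LMU], this appendix can be replaced by [Ic, Lemma 3]. See also [Ro] for newform trace formulas at prime power level.

Fix $n$ with $q\nmid n$, and write cusp forms as $g(\tau)=\sum_{l\ge1}\lambda_g(l)l^{(k-1)/2}e^{2\pi il\tau}$. Put $\gamma=\Gamma(k-1)/(4\pi)^{k-1}$ and
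$$
\Delta_m=\gamma\sum_g\frac{\lambda_g(n)\overline{\lambda_g(1)}}{\langle g,g\rangle},
$$
where $g$ runs over any orthogonal basis of $S_k(q^m)$. Let $\Delta_m^*$ be the same sum over $\mathcal F_{q^m}$. Petersson's formula [IK, Chapter 14], Weil's bound $|S(1,n;c)|\le d(c)\sqrt c$, and $J_{k-1}(x)\ll x$ give
$$
\Delta_m=\delta_{n,1}+2\pi i^{-k}\sum_{q^m\mid c}\frac{S(1,n;c)}{c}J_{k-1}\Bigl(\frac{4\pi\sqrt n}{c}\Bigr)=\delta_{n,1}+O(nq^{-m}). \tag{5}
$$

It remains to remove the oldforms. Divide the Petersson product by the index of the group, and call the resulting norm $\|\cdot\|$. This product is independent of the level and invariant under $\mathrm{GL}_2^+(\mathbb Q)$. So $Vg(\tau)=q^{k/2}g(q\tau)$ is an isometry of $\bigcup_mS_k(q^m)$ into itself. Averaging $q^{-k/2}g(\tau/q)$ over integer translations shows that its adjoint is given by $\lambda_{V^*g}(l)=q^{-1/2}\lambda_g(ql)$. The component of $g$ orthogonal to the image of $V$ is $g^\flat=g-VV^*g$, and $\|g^\flat\|^2=\|g\|^2-\|V^*g\|^2$.

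By Atkin–Lehner theory [AL], $S_k(q^m)$ is the orthogonal sum of the spaces spanned by $f,Vf,\dots,V^{m-j}f$, for $f\in\mathcal F_{q^j}$ and $0\le j\le m$. Let $f^\perp$ be the component of $f$ orthogonal to $Vf,\dots,V^{m-j}f$. The latter forms have zero coefficients at $1$ and $n$. So this space contributes $\gamma\lambda_f(n)/\langle f^\perp,f^\perp\rangle$ to $\Delta_m$, with the product taken at level $q^m$.

- If $1\le j<m$, then $V^*f=q^{-1/2}\lambda_f(q)f$. Hence $f^\perp=f^\flat$ and $\|f^\perp\|^2=(1-\lambda_f(q)^2/q)\|f\|^2$. By [AL], $\lambda_f(q)^2$ is $1/q$ for $j=1$ and $0$ for $j\ge2$.

- If $j=0$, then $V^*f=q^{-1/2}\lambda_f(q)f-q^{-1}Vf$, so $\|f^\flat\|\to\|f\|$ as $q\to\infty$. Also $f^\flat\ne0$ for every $q$, since its first coefficient is $1$. Thus $\|f^\perp\|\ge\|f^\flat\|\gg1$, and the finitely many forms of level one contribute $O(nq^{-m})$.

The index of $\Gamma_0(q^m)$ in $\Gamma_0(q^j)$ is $q^{m-j}$ for $j\ge1$. Therefore
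$$
\Delta_m=\Delta_m^*+\sum_{1\le j<m}\frac{q^{j-m}}{1-\delta_{j,1}q^{-2}}\,\Delta_j^*+O(nq^{-m}).
$$
Comparing this with the same formula for $m-1$ when $m\ge2$, we get
$$
\Delta_m^*=\Delta_m-C_q(m)\Delta_{m-1}+O(nq^{-m})\qquad(m\ge1).
$$
Since $C_q(m)\le4/(3q)\le2/3$, inserting (5) and dividing by $1-C_q(m)$ gives $\mathbb E_N\lambda_f(n)=\delta_{n,1}+O(n/N)$. This implies (P). ∎
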